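\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\prof}[1]{\mathsf{#1}}
\newcommand{\prop}[1]{\textsl{#1}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Withholding an Object: Strategy-Proof Metric Matching\\ beyond Serial Dictatorship}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the deterministic assignment of objects to $n$ agents who lie with the objects in an unknown metric space and report only rankings by distance. The \emph{distortion} of a mechanism is the worst-case ratio of its total distance to the optimum. Serial dictatorship is strategy-proof and has distortion $2^n-1$. No deterministic strategy-proof mechanism was known to do better, and it was recently shown that no Pareto efficient one can. We show that serial dictatorship is not optimal: there is a deterministic strategy-proof mechanism with distortion at most $\frac43\cdot 14^{n/4}=O(1.935^n)$. The mechanism serves agents in blocks of four. When two agents' reports suggest that a third is about to prolong a cascade of displacements, it withholds an object from her and leaves it for later agents. The same bound holds when objects have capacities and agents report locations. The improvement is by an exponential factor, but whether subexponential distortion is attainable remains open.
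\end{abstract}

\section{Introduction}

Students are to be sent to schools, or cars to parking spaces, so that the total distance traveled is small. The planner cannot observe distances and cannot charge prices. She asks each of the $n$ agents to rank the objects from nearest to farthest, and she wants truthful answers to be in their interest. The quality of her mechanism is measured by its \emph{distortion}, the largest ratio of the total distance it produces to the least possible total distance. We ask how small the distortion of a deterministic strategy-proof mechanism can be. This is the deterministic case of the question on truthfulness in Open Problem~2 of \citet{anshelevich2021}.

The standard solution is a serial dictatorship, in which the agents take turns choosing their nearest available object. Its weakness is that displacements cascade. One agent takes the object next to a second agent, who travels twice as far to take the object next to a third, and so on. The resulting distortion is $2^n-1$ \citep{caragiannis2024}, and this has remained the best known guarantee. Two results suggest that it cannot be improved. \citet{anari2023} prove a lower bound of $2^n-1$ for a class of mechanisms that includes deferred acceptance with any fixed priorities. \citet{charikar2026} prove the same bound for every deterministic \prop{strategy-proof} mechanism that is \prop{Pareto efficient}. The latter restriction looks harmless, since a Pareto improvement can only lower the total distance.

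We show that the bound fails in general. A deterministic \prop{strategy-proof} mechanism, which we call the \emph{withholding mechanism}, has distortion at most $\frac43\cdot14^{n/4}$ (Theorem~\ref{thm:main}). Since $14^{1/4}<1.935$, it improves on serial dictatorship by a factor that grows exponentially in $n$. In particular, \prop{Pareto efficiency} cannot be dropped from the theorem of \citet{charikar2026}.

The mechanism rests on the observation that a displaced agent never travels farther than the nearest vacant object. A cascade can double at every step only because all objects along its path are occupied. The mechanism therefore creates a vacancy on that path. It withholds an object from an agent who is about to take it, and gives her the next object on her list. The decision uses only the reports of two other agents, so she cannot manipulate it. The difficulty is feasibility: her next object must be available, whichever it is. We achieve this by letting her report influence the order in which the other two are served, in a way that never affects her own options.

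The result has a positive and a negative reading. On the positive side, the rankings reported by agents who are served later contain information that a \prop{strategy-proof} mechanism can use. On the negative side, the gain has an unavoidable price. A \prop{strategy-proof} mechanism that beats serial dictatorship must let some agent change the assignments of others without changing her own (Proposition~\ref{prop:bossy}). By the theorem of \citet{charikar2026}, it must also select a Pareto dominated allocation at some profile when there are as many objects as agents. We do not determine the optimal distortion. Our mechanism is still exponential (Example~\ref{ex:exponential}), and we leave open whether every deterministic \prop{strategy-proof} mechanism is.

The baseline model has unit capacities and ordinal reports. The guarantee extends to the facility assignment model of \citet{caragiannis2024}, in which facilities have capacities and agents report locations (Corollary~\ref{cor:facility}).

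\subsection{Organization}

Sections~\ref{sec:model} and~\ref{sec:properties} set out the model and the properties. Section~\ref{sec:mechanisms} reviews serial dictatorships and defines the withholding mechanism. Section~\ref{sec:results} states the results and explains their proofs. Section~\ref{sec:extension} treats capacities and reported locations, and Section~\ref{sec:related} reviews related work. Examples are collected in Appendix~\ref{app:examples} and proofs in Appendix~\ref{app:proofs}.

\section{The model}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of \emph{agents} and a finite set $O$ of \emph{objects}, with $|O|\ge n$. An \emph{allocation} $\mu$ gives each agent $i$ an object $\mu_i$, with no object given twice. Agent $i$ reports a linear order $R_i$ on $O$, whose strict part is $P_i$. A \emph{profile} is a list $\prof R=(R_i)_{i\in N}$, and a \emph{mechanism} $f$ maps each profile to an allocation. Mechanisms are deterministic unless we say otherwise.

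A \emph{metric} is a symmetric, nonnegative function $d$ on pairs from $N\cup O$ that vanishes on the diagonal and satisfies the triangle inequality. Distinct points may be at distance zero. The metric is \emph{consistent} with $\prof R$ if $x\mathrel{R_i}y$ implies $d(i,x)\le d(i,y)$. Thus $d(i,x)<d(i,y)$ implies $x\mathrel{P_i}y$, while equidistant objects may be ranked in any order. Agent $i$'s \emph{cost} at $\mu$ is $d(i,\mu_i)$. We write $\cost(\mu)$ for the sum of the agents' costs and $\OPT$ for its minimum over all allocations.

Once some agents have been assigned, the remaining agents and objects form a \emph{residual problem}. Its minimum cost is the \emph{residual optimum}.

\section{Properties of allocations and mechanisms}\label{sec:properties}

\subsection{Efficiency}

An allocation $\nu$ \emph{Pareto dominates} $\mu$ at $\prof R$ if $\nu\ne\mu$ and $\nu_i\mathrel{R_i}\mu_i$ for every $i$.

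\medskip\noindent\textbf{Pareto efficiency (PE).} At no profile $\prof R$ is $f(\prof R)$ Pareto dominated.

\subsection{Incentives}

Let $(R_i',\prof R_{-i})$ denote the profile obtained from $\prof R$ when agent $i$ reports $R_i'$.

\medskip\noindent\textbf{Strategy-proofness (SP).} For all $\prof R$, $i$, and $R_i'$, we have $f_i(\prof R)\mathrel{R_i}f_i(R_i',\prof R_{-i})$.

\medskip\noindent\textbf{Non-bossiness (NB).} For all $\prof R$, $i$, and $R_i'$, if $f_i(R_i',\prof R_{-i})=f_i(\prof R)$, then $f(R_i',\prof R_{-i})=f(\prof R)$.

\medskip
We verify \prop{strategy-proofness} in the usual way, through menus. If each agent always receives her favorite object in a set that does not depend on her own report, then no misreport can benefit her.

\subsection{Distortion}

The \emph{distortion} of $f$ is the infimum of the numbers $D$ such that
$$\cost(f(\prof R))\le D\cdot\OPT$$
for every profile $\prof R$ and every metric consistent with it. It is infinite if there is no such $D$.

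\section{Serial dictatorships and the withholding mechanism}\label{sec:mechanisms}

\subsection{Serial dictatorships}

We say that agents \emph{choose serially} in a given order if each in turn receives her favorite unassigned object. In a \emph{serial dictatorship}, all agents choose serially in a fixed order. The next lemma is the standard argument behind the bound of $2^n-1$ \citep{kalyanasundaram1993,caragiannis2024}.

\begin{lemma}\label{lem:removal}
Assigning object $o$ to agent $i$ raises the residual optimum by at most $d(i,o)$. If $o$ is her favorite unassigned object, then $d(i,o)$ is at most the residual optimum before the assignment.
\end{lemma}

Hence each serial choice at most doubles the residual optimum. If $t$ agents choose serially from a residual problem with optimum $\Phi$, their total cost is at most $(2^t-1)\Phi$. The following well-known instance shows that this is tight.

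\begin{example}[The cascade]\label{ex:cascade}
On the real line, place agent $k$ at $2^{k-1}$ for $k=1,\dots,n$. Place object $o_k$ at $2^k$ for $k<n$, object $o_n$ at $0$, and any further objects far to the right. Each agent breaks ties toward the right. Then $\OPT=1$, since agent~$1$ can take $o_n$ and every other agent can take the object at her own location. If the agents choose serially in the order $1,\dots,n$, then agent $k$ receives $o_k$ and the cost is $2^n-1$.\hfill$\diamond$
\end{example}

\subsection{The withholding mechanism}

Let $K\coloneqq\lfloor (n-1)/4\rfloor$. For $k=1,\dots,K$, \emph{block} $k$ consists of agents $4k-3,\dots,4k$. The first of them is the block's \emph{leader}. The other three form its \emph{trio} and are denoted $A$, $B$, and $C$. The blocks are served in order. Afterward, the last $n-4K\in\{1,2,3,4\}$ agents choose serially in index order.

Within a block, the leader first receives her favorite unassigned object. Let $X$ be the set of objects that then remain. At least one agent follows the trio, so $|X|\ge4$. The leader's report orders $X$: we write $x<y$ if she prefers $x$ to $y$. Thus larger objects are farther from her. All rankings of trio members are understood as restricted to $X$. We write $i[p,q,\dots]$ for agent $i$'s favorite object in $X\setminus\{p,q,\dots\}$. The trio is served in two stages.

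\paragraph{Stage 1: ordering.} Let $a$ and $b$ be the favorite objects of $A$ and $B$ in $X$, and let $c\coloneqq C[b]$. An object $p\in X$ is \emph{conceded} if
$$p<b<B[b,p].$$
Which objects are conceded depends on the report of $B$, but not on those of $A$ and $C$. The trio chooses \emph{provisional objects} serially in the following order:
\begin{itemize}
\item[(O1)] $A,B,C$ if $a=b<c$;
\item[(O2)] $B,C,A$ if $c$ is conceded;
\item[(O3)] $B,A,C$ otherwise.
\end{itemize}
The first two cases are disjoint, because a conceded object is smaller than $b$.

\paragraph{Stage 2: withholding.} In the following two rules, $h,x,y,z$ are distinct objects in $X$ with
\begin{equation}\label{eq:shape}
x<y<z,\qquad h<y,\qquad\text{and $A$'s ranking begins } x,h.
\end{equation}
\begin{itemize}
\item[(W1)] Suppose that (\ref{eq:shape}) holds and $C$'s ranking begins $y,x,z$. If $B$'s provisional object is $y$, she receives $B[x,y]$ instead.
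\item[(W2)] Suppose that (\ref{eq:shape}) holds and $B$'s ranking begins $x,y,z$. If $C$'s provisional object is $z$, she receives $C[x,y,z]$ instead.
\end{itemize}
The rules are checked separately, and $z$ need not be the same object in both. Provisional objects that are not replaced become final. All objects not held by a trio member, including withheld ones, pass to the later agents. A block is \emph{diverted} if at least one provisional object is replaced.

This defines the \emph{withholding mechanism} $f^{*}$. Let $f^{0}$ denote the mechanism that omits Stage~2.

Rule (W1) is what breaks the cascade. In Example~\ref{ex:cascade} with $n=5$, it keeps the object at $8$ vacant until the last agent's turn, which lowers the cost from $31$ to $23$ (Example~\ref{ex:five}). The other rules make room for $B$'s replacement object. The danger is that this object is $z$, which $C$ would take. If $B$ ranks $x$ first, then (W2) moves $C$ out of the way. If $B$ ranks $y$ first, then $x$ is conceded, so $C$ takes $x$ and $A$ falls back on $h$.

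\section{Main results}\label{sec:results}

We first show that $f^{*}$ is well defined and \prop{strategy-proof}. We then bound its distortion, and finally explain why it must violate the other two properties.

\subsection{Feasibility and incentives}

\begin{proposition}\label{prop:sp}
The withholding mechanism selects an allocation at every profile, and it is \prop{strategy-proof}.
\end{proposition}

The proof first shows that in Stage~1 each trio member receives her favorite object outside a set determined by the other two (Lemma~\ref{lem:menus}). The condition of (W1) does not involve $B$'s report, and that of (W2) does not involve $C$'s report. Stage~2 therefore only deletes objects from menus, independently of the report of the agent concerned. Feasibility follows from a list of the three patterns in which a block can be diverted (Lemma~\ref{lem:patterns}).

\subsection{Distortion}

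\begin{theorem}\label{thm:main}
For every $n$ and every $|O|\ge n$, the withholding mechanism is a deterministic \prop{strategy-proof} mechanism with distortion at most $\frac43\cdot14^{n/4}$.
\end{theorem}

The bound is smaller than $2^n-1$ for every $n\ge9$. Under serial dictatorship, four agents can multiply the residual optimum by $16$. The proof shows that a block of $f^{*}$ multiplies a suitable potential by at most $14$.

Fix a profile and a consistent metric. For $k=1,\dots,K+1$, let $F_k$ and $G_k$ be the residual optima just before and just after agent $4k-3$ is served. This agent is the leader of block $k$ if $k\le K$, and she is the first of the remaining agents if $k=K+1$. Lemma~\ref{lem:removal} gives
\begin{equation}\label{eq:leader}
G_k\le 2F_k.
\end{equation}

\begin{lemma}\label{lem:undiverted}
If block $k$ is not diverted, then $F_{k+1}\le12F_k$.
\end{lemma}

In such a block, the four agents choose serially. If they multiply the residual optimum by more than $12$, their positions must resemble the cascade closely enough to determine the top of each ranking. At those rankings, orders (O2) and (O3) cannot arise, and order (O1) triggers (W1).

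\begin{lemma}\label{lem:diverted}
If block $k$ is diverted, then its trio's total cost is at most $7G_k$, and
$$F_{k+1}\le8G_k,\qquad G_{k+1}\le14G_k.$$
\end{lemma}

The first two bounds say that withholding costs no more than three serial choices can. The gain is in the third. The withheld object is vacant and is close to every object that the trio takes, so the next agent does not have to travel far.

Together, the lemmas imply that the potential $\max\{G_k,\frac74F_k\}$ grows by a factor of at most $14$ per block, and Theorem~\ref{thm:main} follows by summing costs. We have not tried to optimize the constant.

\subsection{Necessity of bossiness and inefficiency}\label{sec:necessity}

The withholding mechanism violates \prop{Pareto efficiency} (Example~\ref{ex:five}) and \prop{non-bossiness} (Example~\ref{ex:bossy}). Neither violation can be avoided. For the first, this is the following result, which our proofs do not use.

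\begin{fact}[{\citealp[Theorem~7]{charikar2026}}]\label{fact:pe}
Let $|O|=n$. Every deterministic mechanism satisfying \prop{strategy-proofness} and \prop{Pareto efficiency} has distortion at least $2^n-1$.
\end{fact}

For the second, a familiar monotonicity argument suffices, and no efficiency assumption is needed.

\begin{proposition}\label{prop:bossy}
Every deterministic mechanism satisfying \prop{strategy-proofness} and \prop{non-bossiness} has distortion at least $2^n-1$.
\end{proposition}

Table~\ref{tab:summary} compares the mechanisms. The mechanism $f^{0}$ is \prop{strategy-proof} by Lemma~\ref{lem:menus}. At each profile its agents choose serially in some order, so it is \prop{Pareto efficient} and has distortion at most $2^n-1$. Fact~\ref{fact:pe} shows that equality holds. Reordering the agents therefore achieves nothing by itself. Its only role is to make withholding feasible.

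\begin{table}[ht]
\caption{Properties and distortion when $|O|=n\ge5$}\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\toprule
Mechanism & SP & NB & PE & Distortion\\
\midrule
Serial dictatorship & \checkmark & \checkmark & \checkmark & $2^n-1$\\
$f^{0}$ (ordering only) & \checkmark & & \checkmark & $2^n-1$\\
$f^{*}$ (withholding) & \checkmark & & & at most $\frac43\cdot14^{n/4}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Extension: capacities and reported locations}\label{sec:extension}

\citet{caragiannis2024} introduced the problem in a richer model. Facilities occupy known points of a metric space and have integer capacities whose sum is at least $n$. Each agent reports a point, and her cost is the distance from her true location to her facility. A mechanism is \prop{strategy-proof} if no agent can lower her cost by reporting another point. Its \emph{approximation ratio} is the worst-case ratio of total cost to the optimum.

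\begin{corollary}\label{cor:facility}
In the facility assignment model, there is a deterministic \prop{strategy-proof} mechanism with approximation ratio at most $\frac43\cdot14^{n/4}$.
\end{corollary}

To obtain it, treat each unit of capacity as an object. Convert each reported point into the ranking of the objects by distance, breaking ties in a fixed way, and apply $f^{*}$. A truthful agent receives a nearest object in a menu that her report does not affect. The true metric is consistent with the truthful rankings, so Theorem~\ref{thm:main} bounds the ratio.

\section{Related literature and discussion}\label{sec:related}

\paragraph{Serial dictatorships in metric matching.} \citet{caragiannis2024} show that serial dictatorship has distortion $2^n-1$ and that random serial dictatorship has expected distortion at most $n$. The first bound is also the competitive ratio of the greedy algorithm for online metric matching \citep{kalyanasundaram1993}. Much better deterministic mechanisms exist if incentives are ignored. \citet{anari2023} obtain distortion $O(n^2)$, and \citet{charikar2026} obtain sublinear distortion. To our knowledge, Theorem~\ref{thm:main} is the first improvement on $2^n-1$ by a deterministic \prop{strategy-proof} mechanism.

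\paragraph{Lower bounds.} The two closest results concern subclasses of mechanisms. \citet{anari2023} call a mechanism \emph{serializable} if there are orderings of the agents and the objects such that the $k$th agent receives the $k$th object, for every $k$, whenever each agent prefers her designated object to all later ones. They show that serializable mechanisms have distortion at least $2^n-1$ and that deferred acceptance with fixed priorities is serializable. \citet{charikar2026} prove Fact~\ref{fact:pe}. Theorem~\ref{thm:main} shows that neither bound extends to all deterministic \prop{strategy-proof} mechanisms. For that class, the best lower bound we know of is $2^{\Omega(\sqrt{\log n})}$, which holds even for randomized mechanisms \citep[Theorem~6]{charikar2026}. The main remaining question is whether $2^{o(n)}$ is attainable. Our mechanism creates one useful vacancy per block, and each vacancy saves only a constant factor.

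\paragraph{Bossy mechanisms.} \prop{Non-bossiness} was introduced by \citet{satterthwaite1981}. It is central to the characterizations of \citet{svensson1999}, \citet{papai2000}, and \citet{pycia2017}. Proposition~\ref{prop:bossy} combines the cascade instance with an argument of \citet{svensson1999}, also used by \citet[Proposition~1]{feng2024}, that carries the allocation at an identical-preference profile over to other profiles. In effect, it shows that the mechanism is serializable. Letting one agent's lower-ranked choices determine the order of the others is the standard way to build a bossy mechanism. Stage~1 uses this device, but no trio member is always served first.

\paragraph{Deliberate waste.} \citet{cole2013} discard part of a divisible good to make an efficient allocation rule truthful, so that waste acts as a payment. Here incentives are already in place before anything is withheld, and the withheld object remains available to later agents. Its purpose is to limit how far they must travel.

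\appendix

\section{Examples}\label{app:examples}

The first two examples have five agents. They extend to larger $n$ by adding agents who each sit at an additional, remote object.

\begin{example}[\prop{Pareto efficiency}]\label{ex:five}
Take Example~\ref{ex:cascade} with $n=|O|=5$, and name the objects by their positions. The leader receives $2$ and orders the remaining objects as $0<4<8<16$. On these objects, the trio's rankings are
$$A:4,0,8,16;\qquad B:4,8,0,16;\qquad C:8,4,16,0.$$
Order (O1) applies, and the provisional objects are $4,8,16$. Rule (W1) applies with $(h,x,y,z)=(0,4,8,16)$, so $B$ receives $0$. The last agent then receives $8$. The allocation $(2,4,0,16,8)$ costs $1+2+4+8+8=23$, compared with $31$ under the serial dictatorship. It is Pareto dominated, because the last two agents would like to swap.\hfill$\diamond$
\end{example}

\begin{example}[\prop{Non-bossiness}]\label{ex:bossy}
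Keep the objects and the leader of Example~\ref{ex:five}, and let $A$ and $C$ both rank $4$ first. If $B$'s ranking begins $8,16$, then $4$ is conceded and $C$ receives it. If $B$'s ranking begins $8,0$, then $4$ is not conceded and $A$ receives it. In both cases $B$ receives $8$ and nothing is withheld. Hence $f^{0}$ and $f^{*}$ are bossy.\hfill$\diamond$
\end{example}

\begin{example}[The distortion of $f^{*}$ is exponential]\label{ex:exponential}
Place agents $1,5,\dots,4K+1$, together with $K+1$ objects, as in Example~\ref{ex:cascade}. Place every other agent at an object of her own, far from all other points. The members of each trio have distinct favorite objects and receive them. The remaining agents reproduce the cascade. Hence the distortion of $f^{*}$ is at least $2^{K+1}-1=2^{\lceil n/4\rceil}-1$.\hfill$\diamond$
\end{example}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:removal}}

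Let $M$ be any allocation for the residual problem before the assignment. \emph{Repair} $M$ as follows. Delete agent $i$, and if some agent $j\ne i$ has $M_j=o$, give $j$ the object $M_i$. The result is an allocation for the new residual problem. Since
$$d(j,M_i)\le d(j,o)+d(i,o)+d(i,M_i),$$
its cost is at most $\cost(M)+d(i,o)$. If $o$ is $i$'s favorite unassigned object, then $d(i,o)\le d(i,M_i)\le\cost(M)$. Taking $M$ optimal proves both statements.\qed

\subsection{Proof of Proposition~\ref{prop:sp}}

Fix a block and the reports of its leader and of all earlier agents. These determine $X$ and $<$. Define
\begin{align*}
D_A&\coloneqq\begin{cases}
\emptyset & \text{if } c>b,\\
\{b,c\} & \text{if $c$ is conceded},\\
\{b\} & \text{otherwise};
\end{cases}
\qquad\qquad
D_B\coloneqq\begin{cases}
\{a\} & \text{if } C[a]>a,\\
\emptyset & \text{otherwise};
\end{cases}\\[1ex]
D_C&\coloneqq\begin{cases}
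\{a,b\} & \text{if $a\ne b$ and $a$ is not conceded},\\
\{b,B[b]\} & \text{if } a=b<B[b],\\
\{b,A[b]\} & \text{if $a=b$, $B[b]<b$, $A[b]<b$, and $A[b]$ is not conceded},\\
\{b\} & \text{otherwise}.
\end{cases}
\end{align*}
For each trio member $i$, the set $D_i$ does not depend on $i$'s report.

\begin{lemma}\label{lem:menus}
The provisional object of each trio member $i$ is her favorite object in $X\setminus D_i$.
\end{lemma}

\begin{proof}
\emph{Agent $A$.} Suppose that $c>b$. If $a=b$, she receives $a$ under (O1). If $a\ne b$, she receives $A[b]=a$ under (O3). Suppose instead that $c<b$. If $c$ is conceded, she receives $A[b,c]$ under (O2). Otherwise she receives $A[b]$ under (O3).

\emph{Agent $B$.} She chooses first and receives $b$ unless $b=a$ and $C[a]>a$. In that case she receives $B[a]$.

\emph{Agent $C$.} She receives $C[b,B[b]]$ under (O1), $c$ under (O2), and $C[b,A[b]]$ under (O3). The set $D_C$ always contains $b$, so $c$ is her favorite object in $X\setminus D_C$ whenever $c\notin D_C$. There are three cases.

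\emph{Case 1: $a\ne b$.} Then (O1) does not apply, and $A[b]=a$. If $c\ne a$, she receives $c$ under both (O2) and (O3), and $c\notin D_C$. If $c=a$ is conceded, she receives $c$, and $D_C=\{b\}$. If $c=a$ is not conceded, she receives $C[a,b]$, and $D_C=\{a,b\}$.

\emph{Case 2: $a=b<B[b]$.} Here $D_C=\{b,B[b]\}$. Every $p<b$ is conceded, because $B[b,p]=B[b]>b$. If $c>b$, she receives $C[b,B[b]]$ under (O1). If $c<b$, she receives $c\notin D_C$ under (O2).

\emph{Case 3: $a=b>B[b]$.} Any element of $D_C$ other than $b$ equals $A[b]$, is smaller than $b$, and is not conceded. If $c>b$, then $c\ne B[b]$, so she receives $c\notin D_C$ under (O1). If $c$ is conceded, she receives $c\notin D_C$ under (O2). Otherwise $c<b$ and (O3) applies. If $c\ne A[b]$, she receives $c\notin D_C$. If $c=A[b]$, she receives $C[b,A[b]]$, and $D_C=\{b,A[b]\}$.
\end{proof}

\begin{lemma}\label{lem:patterns}
In a diverted block, the trio receives three distinct objects. Moreover, there are distinct objects $h,x,y,z$ satisfying (\ref{eq:shape}) for which one of the following holds.
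\begin{itemize}
\item[\textup{(P1)}] $B$'s ranking begins $x,y$, and $C$'s begins $y,x,z$. Agent $A$ receives $x$, agent $B$ receives $B[x,y]$, and agent $C$ receives $z$ or $C[x,y,z]$.
\item[\textup{(P2)}] $B$'s ranking begins with $y$, and $C$'s begins $y,x,z$. Agent $B$ receives $B[x,y]$, and $(A,C)$ receive $(x,z)$ or $(h,x)$.
\item[\textup{(P3)}] $B$'s ranking begins $x,y,z$. We have $C[x,y]=z$, but $C$'s ranking does not begin $y,x,z$. Agents $A$, $B$, $C$ receive $x$, $y$, $C[x,y,z]$, respectively.
\end{itemize}
No trio member receives $y$ in \textup{(P1)} and \textup{(P2)}, and none receives $z$ in \textup{(P3)}.
\end{lemma}

\begin{proof}
Suppose first that $B$'s provisional object is replaced, and take $h,x,y,z$ from (W1). Since $C[x]=y>x$, we have $D_B=\{x\}$. Lemma~\ref{lem:menus} gives $B[x]=y$, so $b\in\{x,y\}$. Let $e\coloneqq B[x,y]$ be the object that $B$ receives.

If $b=x$, then (O1) applies and the provisional objects are $x,y,z$. Agent $B$'s ranking begins $x,y,e$, so (W2) replaces $C$'s object exactly when $e=z$. The final objects are $x,e,z$ if $e\ne z$, and $x,z,C[x,y,z]$ if $e=z$. They are distinct, and (P1) holds.

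If $b=y$, then $a\ne b$, so neither (O1) nor (W2) applies. We have $c=x$, which is conceded exactly when $e>y$. If $e>y$, then under (O2) agent $C$ receives $x$ and agent $A$ receives $h$; here $e\ne h$ because $h<y$. If $e<y$, then under (O3) agent $A$ receives $x$ and agent $C$ receives $z$; here $e\ne z$ because $z>y$. The final objects are distinct, and (P2) holds.

Now suppose that only $C$'s provisional object is replaced, and take $h,x,y,z$ from (W2). Then $D_C=\{x,y\}$, so $C[x,y]=z$ by Lemma~\ref{lem:menus}. Hence $c\in\{y,z\}$ and (O1) applies, which gives $x$ to $A$ and $y$ to $B$. Since $B$ keeps $y$, the ranking of $C$ does not begin $y,x,z$. Thus (P3) holds, and the final objects are distinct.
\end{proof}

We now prove the proposition. In a block that is not diverted, the trio chooses serially and so receives distinct objects. Together with Lemma~\ref{lem:patterns}, this shows that $f^{*}$ selects an allocation.

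An agent outside the trios receives her favorite unassigned object, and the set of these objects depends only on earlier agents. Agent $A$ receives her favorite object in $X\setminus D_A$.

Whether the reports of $A$ and $C$ meet the condition of (W1), and for which $x$ and $y$, does not depend on $B$'s report. If they do, then $D_B=\{x\}$ and $B$ receives $B[x,y]$ whatever she reports. Otherwise she receives her favorite object in $X\setminus D_B$.

Likewise, the condition of (W2) on the reports of $A$ and $B$ does not depend on $C$'s report. If it holds, then $D_C=\{x,y\}$ and $C$ receives $C[x,y,z]$ whatever she reports. Otherwise she receives her favorite object in $X\setminus D_C$.

Every agent thus receives her favorite object in a set that does not depend on her own report.\qed

\subsection{Proof of Lemma~\ref{lem:undiverted}}

Write $F\coloneqq F_k$, and suppose that block $k$ is not diverted but $F_{k+1}>12F$. The four agents choose serially. Label them $0,1,2,3$ in the order in which they choose, so that $0$ is the leader. Let their objects be $w,x,y,z$ and their costs be $\delta_0,\dots,\delta_3$.

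\paragraph{Step 1: Each agent displaces the next.} Let $M$ be an optimal allocation for the residual problem at the start of the block. Repair it after each choice as in the proof of Lemma~\ref{lem:removal}. Let $M^{j}$ be the allocation after $j$ choices and $Q_j$ its cost. Then $Q_0=F$ and
$$Q_{j+1}\le Q_j+\delta_j,\qquad \delta_j\le d(j,M^{j}_j)\le Q_j.$$
Hence $Q_{j+1}\le 2Q_j$ and $Q_j\le2^jF$. Since $Q_4\ge F_{k+1}>12F$, we also have $Q_3>6F$ and $Q_2>3F$. Using $\delta_j\ge Q_{j+1}-Q_j$, we obtain $\delta_1>F$, $\delta_2>2F$, and $\delta_3>4F$. Every agent's cost at $M$ is at most $F$, so $M^{j}_j\ne M_j$ for $j=1,2,3$.

Let $u\coloneqq M_0$. Each repair changes the object of at most one remaining agent. The first repair must therefore change that of agent~$1$, so $M_1=w$ and $M^{1}_1=u$. After agent~$1$ is deleted, the second repair must change the object of agent~$2$, so $M_2=x$ and $M^{2}_2=u$. In the same way, $M_3=y$ and $M^{3}_3=u$. Because $Q_4>F$, the fourth repair also changes an object: it moves some later agent $\ell$ from $M_\ell=z$ to $u$. In particular, $u\notin\{w,x,y,z\}$.

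\paragraph{Step 2: Distances.} Let
$$r_0\coloneqq d(0,u),\quad r_1\coloneqq d(1,w),\quad r_2\coloneqq d(2,x),\quad r_3\coloneqq d(3,y),$$
and let $r\coloneqq r_0+r_1+r_2+r_3\le F$. By Step~1,
$$12F<Q_4=F-r-d(\ell,z)+d(\ell,u)\le F-r+d(z,u).$$
Therefore
\begin{equation}\label{eq:far}
d(z,u)>11F+r\ge12r.
\end{equation}
Let $g_j\coloneqq d(j,u)$. Since $u$ is available to all four agents, $\delta_j\le g_j$. Hence $g_{j+1}\le r_{j+1}+\delta_j+g_j\le r_{j+1}+2g_j$, and
$$g_0=r_0,\qquad g_1\le2r_0+r_1\le 2r,\qquad g_2\le4r_0+2r_1+r_2\le4r,\qquad g_3\le8r.$$
It follows that $d(x,u)\le2g_1\le4r$ and $d(y,u)\le2g_2\le8r$. Since $d(z,u)\le\delta_3+g_3$ and $\delta_3\le g_3\le8r$, inequality (\ref{eq:far}) gives
\begin{equation}\label{eq:third}
g_3>6r,\qquad \delta_3>4r,\qquad d(y,u)\ge g_3-r_3>6r-r_3.
\end{equation}

\paragraph{Step 3: Rankings.} Agent~$1$'s favorite object in $X$ is $x$. Let $h$ be her second choice in $X$. Both are within $g_1$ of her, because $u\in X\setminus\{x\}$. Hence both are within $\delta_0+r_1+g_1\le3r$ of the leader. By (\ref{eq:far}) and (\ref{eq:third}),
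$$d(0,y)>6r-r_3-r_0\ge5r,\qquad d(0,y)\le8r+r_0\le9r,\qquad d(0,z)>12r-r_0\ge11r.$$
Thus $x<y<z$ and $h<y$.

For agent~$2$, we have
$$d(2,y)\ge d(y,u)-g_2>2r-r_3\ge r_2=d(2,x).$$
She therefore prefers $x$ to $y$. Since $y$ is her favorite object in $X\setminus\{x\}$, her ranking begins $x,y$.

For agent~$3$, we have
$$d(3,x)\ge g_3-d(x,u)>2r\ge d(3,y)\qquad\text{and}\qquad d(3,x)\le r_3+g_2+r_2\le4r<d(3,z).$$
Since $z$ is her favorite object in $X\setminus\{x,y\}$, her ranking begins $y,x,z$.

\paragraph{Step 4: No order is possible.} Under (O2), agents $1$ and $2$ are $B$ and $C$. Then $b=x$ and $c=y>b$, so $c$ is not conceded, a contradiction. Under (O3), agents $1,2,3$ are $B,A,C$. Then $a=b=x<y=c$, so (O1) applies instead, a contradiction. Under (O1), agents $1,2,3$ are $A,B,C$. The condition of (W1) holds and $B$'s provisional object is $y$. The block is then diverted, again a contradiction.\qed

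\subsection{Proof of Lemma~\ref{lem:diverted}}

Let $M$ be an optimal allocation for the residual problem just after the leader of block $k$ is served, so that $\cost(M)=G_k$. Let $\alpha,\beta,\gamma$ be the costs of $A,B,C$ at $M$, and let $s\coloneqq\alpha+\beta+\gamma$. Take $h,x,y,z$ from Lemma~\ref{lem:patterns}, and let $\mu_A,\mu_B,\mu_C$ be the objects that the trio receives. Let $v\coloneqq y$ in (P1) and (P2), and $v\coloneqq z$ in (P3). Then $v$ is still vacant after the block. We show that
\begin{equation}\label{eq:goal}
\sum_{i\in\{A,B,C\}}d(i,\mu_i)\le7s
\qquad\text{and}\qquad
d(\mu_i,v)\le6s\quad\text{for each } i\in\{A,B,C\}.
\end{equation}
We repeatedly use two facts. A trio member $i$ is within $d(i,M_i)$ of her first choice in $X$. If $M_i$ is not her first choice, she is also within $d(i,M_i)$ of her second.

\paragraph{Common bounds for (P1) and (P3).} Here $A$'s ranking begins $x,h$ and $B$'s begins $x,y$. Let $Y\coloneqq d(B,y)$ and $H\coloneqq d(B,h)$. Then $d(A,x)\le\alpha$, $d(B,x)\le\beta$, and $d(B,x)\le Y\le H$.

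If $M_A\ne x$, then $d(A,h)\le\alpha$. Hence $d(x,h)\le2\alpha$ and $Y\le H\le2\alpha+\beta$.

If $M_A=x$, then $M_B\ne x$, so $Y\le\beta$. Since $A$ prefers $h$ to $y$, we have $d(A,h)\le d(A,y)\le\alpha+2\beta$. Hence $d(x,h)\le2\alpha+2\beta$ and $H\le2\alpha+3\beta$.

In both cases,
\begin{equation}\label{eq:YH}
\begin{gathered}
d(x,h)\le2\alpha+2\beta,\qquad H\le2\alpha+3\beta,\qquad Y+H\le4\alpha+4\beta,\\
Y+2H\le6\alpha+7\beta,\qquad 2Y+H\le6\alpha+5\beta.
\end{gathered}
\end{equation}

\paragraph{Pattern (P1).} Since $h\notin\{x,y,z\}$, both $B$ and $C$ weakly prefer their objects to $h$. Thus $d(B,\mu_B)\le H$ and
$$d(C,\mu_C)\le d(C,h)\le d(C,y)+Y+H\le\gamma+Y+H.$$
The trio's cost is at most $\alpha+\gamma+Y+2H\le7s$. The distances from $x$, $\mu_B$, and $\mu_C$ to $y$ are at most $2Y$, $Y+H$, and $2\gamma+Y+H$, respectively. By (\ref{eq:YH}), each is at most $4s$.

\paragraph{Pattern (P3).} The favorite object of $C$ is one of $x,y,z$. Agent $B$ prefers all three to $h$, so each is within $H$ of $B$. Hence
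$$d(C,\mu_C)\le d(C,h)\le\gamma+2H.$$
The trio's cost is at most $\alpha+Y+\gamma+2H\le7s$. Both $d(x,z)$ and $d(y,z)$ are at most $Y+H\le4s$. It remains to bound $d(\mu_C,z)\le d(C,h)+d(C,z)$.
\begin{itemize}
\item If $C$ ranks $z$ first, this is at most $2\gamma+2H\le6s$.
\item If $C$ ranks $x$ first, then $d(C,z)\le d(C,h)\le\gamma+d(x,h)$. The sum is at most $2\gamma+4\alpha+4\beta\le4s$.
\item If $C$ ranks $y$ first, then her ranking begins $y,z$, since it does not begin $y,x,z$. Hence $d(C,z)\le d(C,x)\le\gamma+Y+\beta$. Also $d(C,h)\le\gamma+Y+H$. The sum is at most $2\gamma+\beta+2Y+H\le6s$.
\end{itemize}

\paragraph{Pattern (P2).} Here $d(A,x)\le\alpha$, $d(B,y)\le\beta$, and $d(C,y)\le\gamma$. At least one of $M_B$ and $M_C$ differs from $y$. That object is within $2\beta+\gamma$ of $C$, whose second choice is $x$. Therefore
$$d(C,x)\le2\beta+\gamma,\qquad d(x,y)\le2\beta+2\gamma.$$
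Let $u$ be one of $M_A,M_B,M_C$ that lies outside $\{x,y\}$. Each trio member weakly prefers her object to $u$. The following table gives upper bounds on the distances to $u$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $d(A,u)$ & $d(B,u)$ & $d(C,u)$ & Sum\\
\midrule
$u=M_A$ & $\alpha$ & $2\alpha+3\beta+2\gamma$ & $2\alpha+2\beta+\gamma$ & $5\alpha+5\beta+3\gamma$\\
$u=M_B$ & $\alpha+4\beta+2\gamma$ & $\beta$ & $2\beta+\gamma$ & $\alpha+7\beta+3\gamma$\\
$u=M_C$ & $\alpha+2\gamma$ & $\beta+2\gamma$ & $\gamma$ & $\alpha+\beta+5\gamma$\\
\bottomrule
\end{tabular}
\end{center}
The entries follow from the triangle inequality along the path $A,x,C,y,B$. In the last row we also use $d(C,x)\le\gamma$, which holds because $M_C\ne y$. In every row, the trio's cost is at most $7s$.

Moreover, $d(\mu_i,y)\le d(i,u)+d(i,y)$ for each trio member $i$. By the table, this is at most $4s$ for $B$ and $C$. For $A$, we have $d(A,y)\le\alpha+2\beta+2\gamma$, so it is at most $2\alpha+6\beta+4\gamma\le6s$. This completes the proof of (\ref{eq:goal}).

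\paragraph{Conclusion.} Since $s\le G_k$, the trio's cost is at most $7G_k$. Lemma~\ref{lem:removal} gives $F_{k+1}\le G_k+7s\le8G_k$.

Let $\ell\coloneqq4k+1$ be the next agent and let $\rho\coloneqq d(\ell,M_\ell)$, so that $s+\rho\le G_k$. If the trio does not take $M_\ell$, then $\ell$'s cost is at most $\rho$. If it does, then the vacant object $v$ is within $\rho+6s$ of $\ell$ by (\ref{eq:goal}). In either case her cost is at most $\rho+6s$. By Lemma~\ref{lem:removal},
$$G_{k+1}\le G_k+7s+\rho+6s\le G_k+13(s+\rho)\le14G_k.$$
\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:sp}, only the distortion bound remains. For $k=1,\dots,K+1$, let $\Psi_k\coloneqq\max\{G_k,\frac74F_k\}$. Since $F_1=\OPT$, inequality (\ref{eq:leader}) gives $\Psi_1\le2\OPT$.

If block $k$ is diverted, then Lemma~\ref{lem:diverted} gives
$$\Psi_{k+1}\le\max\{14G_k,\tfrac74\cdot8G_k\}=14G_k\le14\Psi_k.$$
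If it is not, then (\ref{eq:leader}) and Lemma~\ref{lem:undiverted} give
$$\Psi_{k+1}\le2F_{k+1}\le24F_k\le\tfrac{96}{7}\Psi_k\le14\Psi_k.$$
Hence $\Psi_k\le2\cdot14^{k-1}\OPT$ for every $k$.

The cost of the leader of block $k$ is at most $F_k\le\Psi_k$. The cost of its trio is at most $7G_k\le7\Psi_k$, by Lemma~\ref{lem:diverted} if the block is diverted and by Lemma~\ref{lem:removal} otherwise. The last $t\coloneqq n-4K$ agents have total cost at most $(2^t-1)F_{K+1}\le\frac47(2^t-1)\Psi_{K+1}$. Therefore
$$\cost(f^{*}(\prof R))\le8\sum_{k=1}^{K}\Psi_k+\frac47(2^t-1)\Psi_{K+1}\le\left(\frac{16}{13}+\frac87(2^t-1)\right)14^{K}\OPT.$$
For $t=1,2,3,4$, the expression in parentheses is less than $2.38$, $4.67$, $9.24$, and $18.38$, respectively. The corresponding values of $\frac43\cdot14^{t/4}$ exceed $2.57$, $4.98$, $9.64$, and $18.66$. Since $n=4K+t$, the cost is at most $\frac43\cdot14^{n/4}\OPT$.\qed

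\subsection{Proof of Proposition~\ref{prop:bossy}}

Let $f$ satisfy \prop{strategy-proofness} and \prop{non-bossiness}. We may assume that its distortion is finite. Name $n$ of the objects $o_1,\dots,o_n$, and let every agent report one common ranking that begins $o_1,\dots,o_n$. This profile is consistent with a metric in which these $n$ objects and all agents occupy one point and the other objects occupy another. There $\OPT=0$, so $f$ assigns exactly $o_1,\dots,o_n$. Relabel the agents so that agent $k$ receives $o_k$.

Now replace the reports, one at a time, by those of Example~\ref{ex:cascade}. Every object that agent $k$ ranks below $o_k$ in the common ranking is also ranked below $o_k$ in her new one. By \prop{strategy-proofness}, she keeps $o_k$ when her report is replaced. By \prop{non-bossiness}, the whole allocation is then unchanged. Hence $f$ gives $o_k$ to agent $k$, for every $k$, at the profile of Example~\ref{ex:cascade}. This allocation costs $2^n-1$, while $\OPT=1$.\qed

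\end{document}
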